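\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\PSh}{\mathcal P}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\flf}{\mathrm{flf}}
\newcommand{\fr}{\mathrm{fr}}
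\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of cancellation for finite flat correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bachmann's theorem that, over a perfect field, grouplike motivic spaces with finite flat transfers embed fully faithfully into their $\P^1$-stabilization.
Its geometric part consists of elementary calculations with monic polynomials.

\medskip\noindent
Mathematics Subject Classification: 14F42, 19E15

\noindent
Keywords and Phrases: finite flat correspondences, cancellation, motivic spaces
\end{abstract}

\section{Introduction}
\subsection{Main results}
Fix a perfect field $k$.
A finite flat correspondence between smooth $k$-schemes is a span $X \leftarrow Z \to Y$ whose left leg is finite and flat.
These spans are the morphisms of a $(2,1)$-category $\Cor^\flf(k)$.
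Let $\Spc^\flf(k) \subset \PSh_\Sigma(\Cor^\flf(k))$ consist of the $\A^1$-invariant Nisnevich sheaves, and put $\SH^\flf(k) = \Spc^\flf(k)[(\P^1)^{-1}]$.
Bachmann \cite[Theorem 4.1]{Bac} proved that on grouplike objects the stabilization functor
\[ \Sigma^\infty: \Spc^\flf(k)^\gp \to \SH^\flf(k) \]
is fully faithful.
We give a simpler proof, in the same generality (see Theorem \ref{thm:main}).
We do not revisit the further results of \cite{Bac} concerning $\mathrm{kgl}$.

\subsection{Proof overview}
As in \cite{Bac}, the underlying idea is Voevodsky's \cite{Voe10}: cut a correspondence from $X \times \Gm$ to $Y \times \Gm$ by a divisor of large degree $n$, and use the symmetry of $\Gm \wedge \Gm$ to see that no information is lost.
There are three simplifications.

First, \emph{flatness of the cut follows from its finiteness}, by the fibrewise criterion, and finiteness can be read off from two integral equations (Lemma \ref{lem:cut}).
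This replaces \cite[Lemma 3.2 and Corollary 3.4]{Bac}, whose proofs use the affine representability of vector bundles and Morel's connectivity theorem for $\Gm$-loop spaces.

Second, \emph{no inverse map has to be constructed}.
We cut one homotopy class at a time, as Voevodsky does for cycles.
This still works for groupoids of spans, because group completion and homotopy groups commute with filtered colimits.
So we need no homotopies between different $n$, no compatibility of cutting with composition, and only one family of divisors.
The criterion \cite[Proposition 2.16]{Bac} is replaced by the single line \eqref{eq:rotation}.

Third, \emph{we sheafify only at the end}.
For this it suffices that $\Gm$-loops preserve the maps which are equivalences on function fields.
That fact and the symmetry of $\Gm \wedge \Gm$ both follow from one identity (Lemma \ref{lem:monic}).
The cohomology computation, the excision theorem on the affine line and the reduction to infinite fields in \cite[Proposition 2.8]{Bac} drop out, as does the separate treatment of $S^1$-spectra.

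Two foundational theorems on $\A^1$-invariant sheaves are quoted, in Theorem \ref{thm:input}.
The proof in \cite{Bac} also relies on the first and on a variant of the second, and neither concerns suspension.
We quote no cancellation theorem and no result of \cite{Bac}.

\subsection{Organization}
Section \ref{sec:formalism} reduces the theorem to two statements about $\A^1$-invariant presheaves.
These are proved in \S\ref{sec:ffl}, and \S\ref{sec:applications} draws the conclusion.

\subsection{Notation}
We write $\Sm_k$ for the smooth $k$-schemes of finite type, $\cC = \Cor^\flf(k)$, and $\cC(X,Y)$ for the groupoid of finite flat spans.
The $\infty$-category $\PSh_\Sigma(\cC)$ consists of the presheaves of spaces taking finite coproducts to products.
Presheaves are evaluated on essentially smooth schemes by the usual filtered colimit.
A \emph{stalk} is the value on the henselization of a smooth scheme at a point; stalks detect equivalences of Nisnevich sheaves \cite[Proposition A.3]{BH}.
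A \emph{function field} is that of a connected smooth $k$-scheme.
A \emph{generic equivalence} is a map of presheaves inducing an equivalence on every function field.

\subsection{Acknowledgments}
Besides the overall idea, we owe to \cite{Voe10} the argument for Theorem \ref{thm:presheaf}, which is that of Theorem 4.6 there.
The fibrewise criterion also appears in Voevodsky's treatment of relative cycles.
Lemma \ref{lem:monic} is a finite flat form of the relative Picard group calculation of Suslin and Voevodsky \cite{SV}, and Corollary \ref{cor:swap} imitates the proof that Milnor symbols are skew-symmetric.
The proof of Corollary \ref{cor:generic} is an explicit case of ``injectivity on the affine line'', which goes back to Voevodsky; see \cite{GP} for the framed version.
Testing on function fields is also the method of \cite{Bac,BE}.
Lemma \ref{lem:sheaf} is standard, and its proof is essentially that of \cite[Lemma 3.1]{Bac}.

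\section{The motivic formalism} \label{sec:formalism}
\subsection{Generalities}
The category $\cC$ is semiadditive under disjoint union and symmetric monoidal under the product of schemes.
Hence grouplike objects of $\PSh_\Sigma(\cC)$ are the same as additive presheaves of connective spectra on $\cC$ \cite[\S2]{GGN}, and as such their colimits are computed sectionwise.
Let
\[ \cH = \Spc^\flf(k)^\gp \subset \cA \subset \PSh_\Sigma(\cC)^\gp, \]
where $\cA$ consists of the $\A^1$-invariant presheaves, with no descent condition.
Then $\cA$ is additive and closed under limits and colimits.
In particular $\Omega\Sigma \simeq \id$ on $\cA$, since this holds for connective spectra.

The reflection $\PSh_\Sigma(\cC) \to \cA$ is $F \mapsto |F(- \times \Delta^\bullet)^\gp|$, where $\Delta^\bullet$ denotes the algebraic simplices, and it is symmetric monoidal.
We use the same symbol for a smooth scheme and its image in $\cA$.
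These images generate $\cA$ under colimits, $\Map_\cA(X,F) \simeq F(X)$, and
\begin{equation} \label{eq:maps}
\Map_\cA(X,Y) \simeq |\cC(X \times \Delta^\bullet, Y)^\gp|.
\end{equation}
Under \eqref{eq:maps}, tensoring with the class of a span is induced by taking products with that span.
Put $[F,F']_i = \pi_i\Map_\cA(F,F')$ for $i \ge 0$.
Every element of $[X,Y]_0$ is a difference of classes of spans.

For a unit $a$ on $W \in \Sm_k$, let $[a] \in [W,\Gm]_0$ be the class of the morphism $a$.
The idempotent $e = \id - [1]$ of $\Gm$ splits off a summand $G \in \cA$, the image of the pointed scheme $(\Gm,1)$.
The right adjoint $\Omega_G$ of $- \otimes G$ is a retract of $F \mapsto F(- \times \Gm)$.
It therefore preserves colimits in $\cA$, and it maps $\cH$ into itself.

\begin{lemma} \label{lem:sheaf}
Let $L$ be the reflection of $\PSh_\Sigma(\cC)^\gp$ onto its subcategory of Nisnevich sheaves.
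Then $F \to LF$ is an equivalence on stalks, so that on $\Sm_k$ it is the Nisnevich sheafification.
\end{lemma}
\begin{proof}
The functor $L$ is the localization at the maps $|\cC(-,V^\bullet)|^\gp \to \cC(-,X)^\gp$, where $V^\bullet$ is the \v Cech nerve of a Nisnevich covering $V \to X$.
Stalks preserve colimits as functors to connective spectra, so it suffices to show that they invert these maps \cite[Proposition 5.5.4.15]{HTT}.
Let $S$ be henselian local.
The fibre of $|\cC(S,V^\bullet)| \to \cC(S,X)$ over $S \leftarrow Z \to X$ is the realization of the \v Cech nerve of the set of $X$-morphisms $Z \to V$.
As $Z$ is a finite sum of henselian local schemes, this set is nonempty, and the fibre is contractible.
\end{proof}

\subsection{The case of perfect fields}
We quote the following two results.
\begin{theorem} \label{thm:input}
Over a perfect field $k$ the following hold.
\begin{enumerate}
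\item \textup{(Strict $\A^1$-invariance \cite{GP}, in the form \cite[Theorem 3.4.11]{EHKSY}.)}
The Nisnevich sheafification of a grouplike $\A^1$-invariant presheaf with framed transfers $F \in \PSh_\Sigma(\Cor^\fr(k))$ is $\A^1$-invariant.
\item \textup{(\cite[Lemma 6.1.3]{Mor}, together with \cite{HK} if $k$ is finite.)}
A pointed $\A^1$-invariant Nisnevich sheaf of spaces on $\Sm_k$ which is connected on every function field has connected stalks.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:L}
The functor $L$ restricts to the reflection $\cA \to \cH$, and every generic equivalence in $\cH$ is an equivalence.
\end{corollary}
\begin{proof}
Objects of $\cA$ acquire framed transfers through the forgetful functor $\Cor^\fr(k) \to \cC$ \cite[\S4.2.37]{EHKSY}.
So the first claim follows from (1) and Lemma \ref{lem:sheaf}.
Let $Q$ be the cofibre in $\cA$ of a generic equivalence $\varphi$ in $\cH$.
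Then $LQ \in \cH$ vanishes on function fields.
By (2), applied to $\Omega^i LQ$ for all $i \ge 0$, the stalks of $LQ$ vanish.
These are the stalks of $Q$, so $\varphi$ is a stalkwise equivalence of sheaves.
\end{proof}

\subsection{Proving cancellation}
\begin{proposition} \label{prop:reduction}
The functor $\Sigma^\infty: \cH \to \SH^\flf(k)$ is fully faithful, provided that
\begin{enumerate}
\item[(a)] the unit $F \to \Omega_G(F \otimes G)$ is an equivalence for all $F \in \cA$, and
\item[(b)] $\Omega_G: \cA \to \cA$ preserves generic equivalences.
\end{enumerate}
\end{proposition}
\begin{proof}
As $\P^1 \simeq S^1 \wedge \Gm$ in pointed motivic spaces, the endofunctor $\Omega_{\P^1}$ of $\cH$ is $\Omega_G\Omega$.
Its left adjoint is $\Sigma_{\P^1}F = L\Sigma(F \otimes G)$, with $\Sigma$ and $\otimes$ formed in $\cA$.
The unit of this adjunction is
\[ F \to \Omega_G(F \otimes G) \simeq \Omega_G\Omega\Sigma(F \otimes G) \to \Omega_G\Omega L\Sigma(F \otimes G). \]
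The first map is an equivalence by (a).
The last is a generic equivalence by Lemma \ref{lem:sheaf} and (b), since $\Omega$ commutes with stalks.
So the unit is an equivalence by Corollary \ref{cor:L}.

The cyclic permutation of $(\P^1)^{\wedge 3}$ is homotopic to the identity \cite[Lemma 4.4]{Voe98}.
Therefore $\SH^\flf(k)$ is the $\infty$-category of sequences $E = (E_n)_{n \ge 0}$ in $\Spc^\flf(k)$ with equivalences $E_n \simeq \Omega_{\P^1}E_{n+1}$, and $\Omega^\infty E = E_0$ \cite[Corollary 2.22]{Rob}.
Each $E_n$ is a loop object, so lies in $\cH$.
For $F \in \cH$ the units make $(\Sigma_{\P^1}^nF)_n$ such a sequence, and the space of maps from it to $E$ is
\[ \lim_n \Map(\Sigma^n_{\P^1}F, E_n) \simeq \Map(F,E_0). \]
Thus this sequence is $\Sigma^\infty F$, and $F \to \Omega^\infty\Sigma^\infty F$ is an equivalence.
\end{proof}

\section{The case of finite flat correspondences} \label{sec:ffl}
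\subsection{Monic polynomials}
Let $W \in \Sm_k$, and let $f \in \cO(W)[y]$ be monic with invertible constant term.
Its zero scheme is finite free over $W$ and lies in $W \times \Gm$, so it defines a class $\langle f \rangle \in [W,\Gm]_0$.
For example $\langle y-a \rangle = [a]$.

\begin{lemma} \label{lem:monic}
Let $p,q$ be such polynomials, of degrees $d+1$ and $d \ge 2$, and write $p(0) = -a\,q(0)$.
Then $[a] = \langle p \rangle - \langle q \rangle$.
\end{lemma}
\begin{proof}
The homotopy $(1-\lambda)f + \lambda f'$ shows that $\langle f \rangle$ depends only on the degree and the constant term of $f$.
So we may take $q = y^{d-1}(y-a) + c$ with $c$ a unit, and $p = (y-a)q$.
The two factors of $p$ generate the unit ideal, so its zero scheme is the disjoint union of theirs.
\end{proof}

\begin{corollary} \label{cor:generic}
The functor $\Omega_G: \cA \to \cA$ preserves generic equivalences.
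\end{corollary}
\begin{proof}
Let $\varphi$ be a generic equivalence, and let $P$ be the kernel or the cokernel of the map of homotopy presheaves $\pi_i\varphi$.
Then $P$ is a discrete object of $\cA$ which vanishes on function fields.
It suffices to prove that $P(\Spec(K) \times \Gm) = 0$ for every function field $K$.

Let $\xi \in P(U \times \Gm)$, where $U$ is smooth, connected and affine with function field $K$.
Since $P(K(y)) = 0$, the section $\xi$ vanishes on $V = \{g \ne 0\} \subset U \times \Gm$ for some nonzero $g \in \cO(U)[y]$.
After shrinking $U$ and multiplying $g$ by a unit and by $y^2$, we may assume that $g$ is monic of degree at least $2$ and that $g(0) = 0$.
Let $W$ be a second copy of $U \times \Gm$, with coordinate $t$ on $\Gm$.
Lemma \ref{lem:monic} gives
\[ [t] = \langle yg - t \rangle - \langle g+1 \rangle \in [W,\Gm]_0. \]
Tensor this with the projection $W \to U$ and precompose with the diagonal of $W$.
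The result expresses the identity $W \to U \times \Gm$ as a difference of two spans.
Both factor through $V$, because $g$ is invertible modulo $yg-t$ and modulo $g+1$.
Hence $\xi = 0$.
\end{proof}

\begin{corollary} \label{cor:swap}
The exchange of the two factors of $G \otimes G$ is $-\id$ in $[G \otimes G, G \otimes G]_0$.
\end{corollary}
\begin{proof}
For units $u,v$ on $W$, Lemma \ref{lem:monic} gives $[u] = \langle y^3-u \rangle - \langle y^2+1 \rangle$ and $[v] = \langle y^4+uv \rangle - \langle y^3-u \rangle$.
So $[u]+[v]$ depends only on $uv$, whence
\begin{equation} \label{eq:mult}
[u] + [v] = [uv] + [1].
\end{equation}
Thus $u \mapsto e \circ [u] = [u]-[1]$ is a homomorphism, and the symbol $\{u,v\} = (e \otimes e) \circ (u,v) \in [W,\Gm^2]_0$ is bimultiplicative.
Take $W = \Gm^2$, with coordinates $a,b$ and exchange map $\tau$.
Then
\[ (e \otimes e) \circ (\id + \tau) = \{a,b\} + \{b,a\} = \{ab,ab\} - \{a,a\} - \{b,b\}. \]
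Each term $\{u,u\}$ on the right factors through $[u]$, and
\[ [u] \circ (e \otimes e) = [u(a,b)] - [u(a,1)] - [u(1,b)] + [u(1,1)]. \]
This is zero, trivially for $u = a$ or $b$, and by \eqref{eq:mult} for $u = ab$.
So $\id + \tau$ vanishes on the summand $G \otimes G$.
\end{proof}

\subsection{Cutting by a divisor}
Consider a finite flat span $X \times \Gm \leftarrow Z \to Y \times \Gm$.
Let $t$ and $x$ be the units on $Z$ coming from the left and the right copy of $\Gm$, and for $n \ge 1$ put
\[ Z_n = \{ xt^n = 1 \} \subset Z. \]

\begin{lemma} \label{lem:cut}
The morphism $Z_n \to X$ is finite and flat for all $n \gg 0$.
\end{lemma}
\begin{proof}
As $X$ is quasi-compact, we may assume that $X = \Spec(A)$.
Then $Z = \Spec(B)$ with $B$ finite and flat over $A[t^{\pm 1}]$, and $Z_n = \Spec(B_n)$ with $B_n = B/(1-xt^n)$.

Both $x$ and $x^{-1}$ satisfy monic equations over $A[t^{\pm 1}]$.
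Let $n > |j|$ for every power $t^j$ occurring in their coefficients.
In $B_n$ the equation for $x^{-1} = t^n$ reads
\[ t^{nd} + c_1(t)\,t^{n(d-1)} + \dots + c_d(t) = 0, \]
and all exponents of $t$ after the first term are less than $nd$.
So $t$ is integral over $A$ in $B_n$.
In the same way, the equation for $x = t^{-n}$ shows that $t^{-1}$ is integral over $A$ in $B_n$.
Being finite over $A[t^{\pm 1}]$, the ring $B_n$ is therefore finite over $A$.

Let $\kappa$ be a residue field of $A$.
Multiplication by $1-xt^n$ on the finite free $\kappa[t^{\pm 1}]$-module $B \otimes_A \kappa$ has finite-dimensional cokernel.
So it has nonzero determinant and is injective.
Thus $1-xt^n$ is a nonzerodivisor on every fibre of the flat morphism of noetherian schemes $Z \to X$.
This implies that its zero scheme is flat over $X$ \cite[Tag 00MF]{Stacks}.
\end{proof}

Let $\cC_N(X,Y) \subset \cC(X \times \Gm, Y \times \Gm)$ be the full subgroupoid of those $Z$ for which $Z_n \to X$ is finite and flat for all $n \ge N$.
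It is stable under disjoint unions and under base change along morphisms of schemes $X' \to X$.
For $n \ge N$, the functor
\[ \cC_N(X,Y) \to \cC(X,Y), \quad Z \mapsto (X \leftarrow Z_n \to Y) \]
commutes with both operations, so it induces a homomorphism
\[ \rho_n: \pi_i|\cC_N(X \times \Delta^\bullet, Y)^\gp| \to [X,Y]_i. \]
These homomorphisms are compatible with increasing $N$, as long as $N \le n$.
The $\cC_N$ are exhaustive by Lemma \ref{lem:cut}, and group completion, realization and $\pi_i$ commute with filtered colimits.
Hence
\[ [X \times \Gm, Y \times \Gm]_i = \operatorname*{colim}_N \pi_i|\cC_N(X \times \Delta^\bullet, Y)^\gp|. \]
Given a class $\alpha$ on the left, choose a representative on the right to obtain classes $\rho_n(\alpha) \in [X,Y]_i$ for $n \gg 0$.
Two representatives agree at some later stage of the colimit.
So \emph{the sequence $(\rho_n(\alpha))_n$ is well defined, and additive in $\alpha$, up to finitely many terms}.

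\begin{lemma} \label{lem:trace}
Let $\alpha \in [X \times \Gm, Y \times \Gm]_i$ and $\gamma \in [X',Y']_j$, where $i=0$ or $j=0$.
For $n \gg 0$ we have
\begin{enumerate}
\item $\rho_n(\gamma \otimes \alpha) = \gamma \otimes \rho_n(\alpha)$, and
\item $\rho_n(e) = \id_{\Spec(k)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $Z' \in \cC(X',Y')$ and $Z \in \cC_N(X,Y)$ we have $(Z' \times Z)_n = Z' \times Z_n$ as subschemes of $Z' \times Z$; in particular $Z' \times Z$ belongs to $\cC_N(X' \times X, Y' \times Y)$.
This equality is compatible with isomorphisms, disjoint unions and base change in each variable.
By additivity we may assume that the class of degree zero is that of a single span.
Fix this span, let the other one vary over $\Delta^\bullet$, and pass to homotopy groups of $|(-)^\gp|$.

(2) Cutting the spans $\id$ (where $x=t$) and $[1]$ (where $x=1$) gives $\{t^{n+1}=1\}$ and $\{t^n=1\}$.
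The zero scheme of $t^{n+1} - \lambda t - (1-\lambda)$ in $\A^2$ is finite free over the $\lambda$-line.
Its fibres at $0$ and $1$ are $\{t^{n+1}=1\}$ and $\{t^n=1\} \amalg \{t=0\}$.
So $\rho_n(\id) - \rho_n([1])$ is the class of a rational point.
\end{proof}

\subsection{Cancellation}
\begin{theorem} \label{thm:presheaf}
For every $F \in \cA$ the unit $F \to \Omega_G(F \otimes G)$ is an equivalence.
\end{theorem}
\begin{proof}
Both sides preserve colimits, so we may assume that $F = Y \in \Sm_k$.
We have to show that
\[ - \otimes G: [X,Y]_i \to [X \otimes G, Y \otimes G]_i \]
is bijective for all $X \in \Sm_k$ and $i \ge 0$.
We regard classes between summands of schemes as classes between the schemes themselves, extending by zero.
Then $\id_G = e$, and our map is $\beta \mapsto \beta \otimes e$.
It is injective, because $\rho_n(\beta \otimes e) = \beta$ for $n \gg 0$ by Lemma \ref{lem:trace}.

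Now let $\alpha \in [X \otimes G, Y \otimes G]_i$, and let $\alpha' \in [G \otimes X, G \otimes Y]_i$ be the same class with the factors reordered.
The classes $\alpha' \otimes e$ and $e \otimes \alpha$ in $[G \otimes X \otimes G, G \otimes Y \otimes G]_i$ differ by exchanging the two copies of $G$ in both source and target.
Each exchange is $-\id$ by Corollary \ref{cor:swap}, so the two classes are equal.
Cutting in the last factor and using Lemma \ref{lem:trace}, we find for $n \gg 0$ that
\begin{equation} \label{eq:rotation}
\alpha' = \rho_n(\alpha' \otimes e) = \rho_n(e \otimes \alpha) = e \otimes \rho_n(\alpha).
\end{equation}
Reordering the factors gives $\alpha = \rho_n(\alpha) \otimes e$.
\end{proof}

\section{Applications} \label{sec:applications}
\begin{theorem}[Bachmann] \label{thm:main}
For every perfect field $k$, stabilization defines a fully faithful functor
\[ \Sigma^\infty: \Spc^\flf(k)^\gp \to \SH^\flf(k). \]
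\end{theorem}
\begin{proof}
The two hypotheses of Proposition \ref{prop:reduction} are Theorem \ref{thm:presheaf} and Corollary \ref{cor:generic}.
\end{proof}

\begin{remark}
Perfectness enters only through Theorem \ref{thm:input}.
The proof of Theorem \ref{thm:presheaf} does not even use that $k$ is a field, and holds unchanged over any noetherian ring.
\end{remark}

\begin{thebibliography}{EHKSY21}
\bibitem[Bac21]{Bac} T.~Bachmann, \emph{Cancellation theorem for motivic spaces with finite flat transfers}, Doc. Math. 26 (2021), 1121--1144; arXiv:2006.14934.
\bibitem[BE25]{BE} T.~Bachmann and E.~Elmanto, \emph{Notes on motivic infinite loop space theory}, in Motivic Geometry, Open Book Series 6 (2025); arXiv:1912.06530.
\bibitem[BH21]{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem[EHKSY21]{EHKSY} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. 9 (2021); arXiv:1711.05248.
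\bibitem[GGN15]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).
\bibitem[GP20]{GP} G.~Garkusha and I.~Panin, \emph{Homotopy invariant presheaves with framed transfers}, Camb. J. Math. 8 (2020); arXiv:1504.00884.
\bibitem[HK20]{HK} A.~Hogadi and G.~Kulkarni, \emph{Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. 759 (2020).
\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
\bibitem[Mor05]{Mor} F.~Morel, \emph{The stable $\A^1$-connectivity theorems}, K-Theory 35 (2005), 1--68.
\bibitem[Rob15]{Rob} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015), 399--550.
\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
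\bibitem[SV96]{SV} A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996), 61--94.
\bibitem[Voe98]{Voe98} V.~Voevodsky, \emph{$\A^1$-homotopy theory}, Doc. Math., Extra Vol. ICM I (1998), 579--604.
\bibitem[Voe10]{Voe10} V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010), 671--685; arXiv:math/0202012.
\end{thebibliography}

\end{document}
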